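\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{oques}[thm]{Open question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\adim}{dim_A}
\DeclareMathOperator{\ldim}{dim_L}
\DeclareMathOperator{\ubdim}{\overline{dim}_B}
\DeclareMathOperator{\lbdim}{\underline{dim}_B}

\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\title[Attractors with five distinct dimensions]{A short construction of bi-Lipschitz attractors with five distinct dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Baker, Banaji, Feng, Lai and Xiong that two bi-Lipschitz contractions of $\mathbb R$ can generate a set whose lower, Hausdorff, lower box, upper box and Assouad dimensions all differ. The proof is elementary and needs no entropy estimates or ergodic theory.

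The same argument shows that the five dimensions can take any strictly increasing values in $(0,1)$. For such values, this answers a question raised by those authors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A {\bf bi-Lipschitz iterated function system} (IFS) on $\R$ is a finite family of maps $\phi_i\colon\R\to\R$ for which the quotients $|\phi_i(x)-\phi_i(y)|/|x-y|$, $x\ne y$, all lie in a compact subset of $(0,1)$. By Hutchinson's theorem \cite{Hutch81}, exactly one non-empty compact set satisfies $E=\bigcup_i\phi_i(E)$. This set is the {\bf attractor}, and the {\bf strong separation condition} holds if the union is disjoint. Its lower, Hausdorff, lower box, upper box and Assouad dimensions, defined in Section~\ref{S-2}, satisfy
\[
\ldim E\le\hdim E\le\lbdim E\le\ubdim E\le\adim E;
\]
see \cite{Fraser}. We are interested in making all four inequalities strict.

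For compact sets which need not be attractors, there is much freedom. Spear \cite{Spear} and Nilsson and Wingren \cite{NW}, among others, constructed sets with prescribed Hausdorff, lower box and upper box dimensions. In contrast, these three dimensions agree for self-similar sets, by Falconer \cite{Falco89}, and for attractors of $C^1$ conformal IFSs, by Feng and Hu \cite{FenHu09}. Unequal box dimensions were found by Jurga \cite{Jurga23} for invariant sets of toral endomorphisms, and by Banaji and Rutar \cite{BanRu24} for infinite conformal IFSs. Very recently, Banaji \cite{Ban26} separated the Hausdorff, lower box and upper box dimensions of a self-affine set in $\R^3$. For finite systems on the line, Baker, Banaji, Feng, Lai and Xiong proved the following.

\begin{thm}[{\cite[Theorem~1.3]{BBFLX}}]\label{t:distinct}
Some bi-Lipschitz IFS on $\R$ has an attractor $E$ with
\[
\ldim E<\hdim E<\lbdim E<\ubdim E<\adim E.
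\]
\end{thm}

Their example has two maps and is strongly separated; its Assouad spectrum has since been computed in \cite{ZZZZ}. Their proof, the only one we know of, uses interval lengths modelled on McMullen's work on carpets \cite{McMul84}. The Hausdorff dimension comes from Billingsley's lemma and a variant of a lemma of McMullen. The other four dimensions are expressed as maxima of entropy quotients by means of Stirling's formula and ergodic theorems, and the resulting formulas are then compared.

\subsection{Attractors with prescribed dimensions}

Our main result is a proof of Theorem~\ref{t:distinct} using a different set, whose dimensions are chosen in advance. It yields the following stronger statement.

\begin{thm}\label{t:main}
Let $0<\lambda<h<s<t<\alpha<1$. There is a bi-Lipschitz IFS on $\R$, consisting of two increasing maps and satisfying the strong separation condition, whose attractor $E$ has
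\[
\ldim E=\lambda,\quad \hdim E=h,\quad \lbdim E=s,\quad \ubdim E=t,\quad \adim E=\alpha.
\]
\end{thm}

Whether all five dimensions can be prescribed was asked in \cite[Section~1.5]{BBFLX}.

The idea is as follows. A classical way to obtain $\hdim E<\lbdim E$ is to take the union of two sets which are thin at alternating scales. To imitate this within one attractor, we take two oppositely biased Bernoulli measures $\mu_0,\mu_1$ and two gauge functions $\psi_0,\psi_1$. We assign to each cylinder the least size $r$ for which its $\mu_0$-mass is at most $\psi_0(r)$ and its $\mu_1$-mass is at most $\psi_1(r)$. Adding a letter multiplies each mass by a constant, so we obtain a bi-Lipschitz IFS. Moreover, every cylinder of size about $r$ has mass about $1$ for the measure
\[
\frac{\mu_0}{\psi_0(r)}+\frac{\mu_1}{\psi_1(r)}.
\]
This measure therefore counts cylinders, and four of the five dimensions can be read from it. For the Hausdorff dimension, we split $E$ according to which measure eventually determines the sizes of the cylinders around a point. Where the two measures exchange roles the cylinders are very small, so the remaining points are negligible.

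Several ingredients are borrowed. Our maps are affine on the gaps of a Cantor set, exactly as in \cite[Section~3]{BBFLX}, and we follow the symbolic notation of that paper. The study of null sets through their gap lengths goes back to Besicovitch and Taylor \cite{BT54}, and defining a map by its derivative on the gaps is familiar from Bowen's horseshoe \cite{Bo75}. Banaji and Rutar \cite{BanRu22} prescribed covering numbers through functions with constrained derivatives, and built sets which resemble a finite union of homogeneous sets at each scale. What we add is the choice \eqref{e:g} of gap lengths, which makes such a set an attractor.

\subsection{Open questions}

We do not treat the cases in which some dimensions coincide or equal $0$ or $1$.

\begin{oques}
Which quintuples on the boundary of the region in Theorem~\ref{t:main} are attained by attractors of bi-Lipschitz IFSs on $\R$?
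\end{oques}

\subsection{Structure of the paper}

Section~\ref{S-2} fixes notation. In Section~\ref{S-3} we construct $E$ and show that it is an attractor. In Section~\ref{S-4} we compute its dimensions.

\section{Notation and definitions of the dimensions}\label{S-2}

Let $F\subset\R$ be non-empty and bounded. Write $|F|$ for its diameter, $N_r(F)$ for the least number of closed intervals of length $r$ covering it, and $B(x,R)=[x-R,x+R]$.

The {\bf Hausdorff dimension} $\hdim F$ is the infimum of those $d>0$ for which $F$ has countable covers by non-degenerate intervals $U_k$ with $\sum_k|U_k|^d$ arbitrarily small. The {\bf lower} and {\bf upper box dimensions} $\lbdim F$ and $\ubdim F$ are the lower and upper limits of $\log N_r(F)/\log(1/r)$ as $r\to0$. The {\bf Assouad} and {\bf lower dimensions} are
\begin{align*}
\adim F&=\limsup_{\delta\to0}\ \sup_{x\in F,\ 0<R<1}\frac{\log N_{\delta R}(F\cap B(x,R))}{\log(1/\delta)},\\
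\ldim F&=\liminf_{\delta\to0}\ \inf_{x\in F,\ 0<R<1}\frac{\log N_{\delta R}(F\cap B(x,R))}{\log(1/\delta)}.
\end{align*}
From dimension theory we use only that $\hdim F\le\lbdim F$ and that $\hdim\bigcup_nF_n=\sup_n\hdim F_n$ for countable unions; see \cite{Falconer2014}.

Let $\Omega^n$ be the set of words of length $n$ over $\{0,1\}$, and let $\Omega^*$ be the set of all finite words, including the empty word $\varnothing$. Deleting the last letter of $\omega\ne\varnothing$ gives the word $\omega^-$. The indices $i,j$ always range over $\{0,1\}$.

The numbers $\lambda,h,s,t,\alpha$ of Theorem~\ref{t:main} are fixed from now on. We write $X\lesssim Y$ if $X/Y$ is bounded above by a constant depending only on them, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\section{A Cantor set generated by a bi-Lipschitz IFS}\label{S-3}

In this section, we choose the gauge functions, use them to define $E$, and construct the two maps.

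\subsection{Two gauge functions}

\begin{lem}\label{l:gauge}
There are increasing bijections $\psi_0,\psi_1\colon(0,1]\to(0,1]$ with the following properties.
\begin{itemize}
\item[(i)] For each $j$, we have $\psi_j(r)\le r^h$, with equality for some arbitrarily small $r$.
\item[(ii)] We have $r^t\le\min_j\psi_j(r)\le r^s$, and each bound is attained for some arbitrarily small $r$.
\item[(iii)] For $0<r\le R\le1$ and each $j$,
\[
(R/r)^\lambda\le\psi_j(R)/\psi_j(r)\le(R/r)^\alpha.
\]
Each bound is attained, for both $j$ at once, by pairs $r<R<1$ with $R/r$ arbitrarily large.
\end{itemize}
\end{lem}

\begin{proof}
We set $\psi_j(e^{-x})=e^{-f_j(x)}$, where the graph of $f_j$ is the ray $y=sx$, $x\ge0$, with detours of two kinds. A {\bf dip} at $c>0$ leaves the ray with slope $\lambda$, reaches $(c,hc)$, and returns with slope $\alpha$. A {\bf peak} at $c$ leaves the ray with slope $\alpha$, reaches $(c,tc)$, and returns with slope $\lambda$. They lie over the intervals
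\[
\Bigl[\frac{h-\lambda}{s-\lambda}\,c,\ \frac{\alpha-h}{\alpha-s}\,c\Bigr]
\quad\text{and}\quad
\Bigl[\frac{\alpha-t}{\alpha-s}\,c,\ \frac{t-\lambda}{s-\lambda}\,c\Bigr],
\]
respectively. Hence, for a large enough $Q$, detours at the points $Q^k$, $k\ge1$, lie over disjoint intervals. Give $f_j$ a dip at $Q^k$ when $k\equiv j\pmod 3$, and give both functions a peak at $Q^k$ when $k\equiv2\pmod 3$.

Then $hx\le f_j(x)\le tx$, with equality at the tips of the dips and of the peaks, respectively. The two functions never dip together, so $\max_jf_j(x)\ge sx$, with equality outside the peaks. This gives (i) and (ii). All slopes lie in $[\lambda,\alpha]$, and the sides of the peaks provide arbitrarily long intervals on which both functions have slope $\alpha$, or both have slope $\lambda$. This gives (iii).
\end{proof}

\subsection{Construction of the Cantor set}

Put $p=16^{-1/h}<1/2$. If the letter $j$ occurs $k$ times in $\omega\in\Omega^n$, let $m_j(\omega)=(1-p)^kp^{n-k}$. Define
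\begin{equation}\label{e:g}
g_j(\omega)=\psi_j^{-1}\bigl(m_j(\omega)\bigr),\qquad g(\omega)=\max\{g_0(\omega),g_1(\omega)\}.
\end{equation}
Since $m_j(v\omega)=m_j(\omega v)=m_j(v)m_j(\omega)$, Lemma~\ref{l:gauge}(iii) with $R=g_j(\omega)$ and $r=g_j(\omega v)$ gives
\begin{equation}\label{e:gj}
m_j(v)^{1/\lambda}g_j(\omega)\le g_j(v\omega)=g_j(\omega v)\le m_j(v)^{1/\alpha}g_j(\omega)
\qquad(\omega,v\in\Omega^*).
\end{equation}
Taking $v$ to be a single letter, we get
\begin{equation}\label{e:ratio}
p^{1/\lambda}g(\omega)\le g(i\omega)=g(\omega i)\le(1-p)g(\omega).
\end{equation}
Summing the upper bound in \eqref{e:gj} over $v$ and $j$, we get
\begin{equation}\label{e:length}
\ell(\omega)\coloneqq\sum_{v\in\Omega^*}g(\omega v)\le Cg(\omega),
\qquad C\coloneqq2\sum_{n=0}^\infty\bigl(p^{1/\alpha}+(1-p)^{1/\alpha}\bigr)^n,
\end{equation}
where $C$ is finite because $\alpha<1$.

Note that $\ell(\omega)=\ell(\omega0)+g(\omega)+\ell(\omega1)$. Starting from $I_\varnothing=[0,\ell(\varnothing)]$, we can therefore split each closed interval $I_\omega$ into, from left to right, a closed interval $I_{\omega0}$, an open {\bf gap} $G_\omega$ and a closed interval $I_{\omega1}$, so that
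\[
|I_\omega|=\ell(\omega),\qquad |G_\omega|=g(\omega)\qquad(\omega\in\Omega^*).
\]
Set
\[
E=\bigcap_{n=0}^\infty\ \bigcup_{\omega\in\Omega^n}I_\omega,\qquad E_\omega=E\cap I_\omega.
\]
The sum $\sum_{\omega\in\Omega^n}|I_\omega|$ is a tail of the convergent series $\sum_vg(v)$, so $E$ is a Cantor set of Lebesgue measure zero. Its points correspond bijectively to infinite words, and we call $\omega$ a {\bf prefix} of $x$ if $x\in E_\omega$. Let $\mu_j$ be the Bernoulli probability measure on $E$ with $\mu_j(E_\omega)=m_j(\omega)$.

\begin{rem}
For a concrete example with dimensions $\frac16,\frac26,\frac36,\frac46,\frac56$, one can take $Q=4$ and $p=2^{-12}$.
\end{rem}

\subsection{The two maps}

\begin{prop}\label{p:ifs}
The set $E$ is the attractor of a bi-Lipschitz IFS $\{\phi_0,\phi_1\}$ of increasing maps on $\R$ satisfying the strong separation condition.
\end{prop}

\begin{proof}
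Let $\rho_i\colon\R\to\R$ equal $g(i\omega)/g(\omega)$ on each gap $G_\omega$ and $1/2$ elsewhere, and put
\[
\phi_i(x)=\min I_i+\int_0^x\rho_i(y)\,dy.
\]
By \eqref{e:ratio}, $p^{1/\lambda}\le\rho_i\le1-p$, so $\phi_i$ is an increasing bi-Lipschitz contraction. The gaps $G_{\omega v}$, $v\in\Omega^*$, fill $I_\omega$ up to a null set, so
\[
|\phi_i(I_\omega)|=\sum_{v\in\Omega^*}g(i\omega v)=|I_{i\omega}|.
\]
In particular, $\phi_i(I_\varnothing)=I_i$. If $\phi_i(I_\omega)=I_{i\omega}$, then $\phi_i(I_{\omega0})$ and $I_{i\omega0}$ have the same length and left endpoint, while $\phi_i(I_{\omega1})$ and $I_{i\omega1}$ have the same length and right endpoint. By induction, $\phi_i(I_\omega)=I_{i\omega}$ for all $\omega$. Hence $\phi_i(E)=E_i$, and $E$ is the disjoint union of $\phi_0(E)$ and $\phi_1(E)$.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{S-4}

In this section, we prove one counting lemma and then determine the dimensions of $E$ in turn.

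For $0<r<1$, call $E_\omega$ an {\bf $r$-piece} if $g(\omega)\le r<g(\omega^-)$. By \eqref{e:ratio} and the equality $g(\varnothing)=1$, the $r$-pieces form a finite partition of $E$, which refines the partition into $R$-pieces whenever $r\le R<1$.

\begin{lem}\label{l:count}
Let $0<r<1$.
\begin{itemize}
\item[(i)] The $r$-pieces have diameter at most $Cr$ and are more than $r$ apart.
\item[(ii)] If $E_\omega$ is an $r$-piece, then $\mu_j(E_\omega)\le\psi_j(r)$ for both $j$, and $\mu_j(E_\omega)>p\,\psi_j(r)$ for any $j$ with $g_j(\omega^-)=g(\omega^-)$.
\item[(iii)] If $F$ is a non-empty union of $r$-pieces, then
\[
N_r(F)\asymp\frac{\mu_0(F)}{\psi_0(r)}+\frac{\mu_1(F)}{\psi_1(r)}.
\]
\end{itemize}
\end{lem}

\begin{proof}
The diameter bound follows from \eqref{e:length}. Distinct $r$-pieces $E_\omega$ and $E_{\omega'}$ lie on opposite sides of $G_u$, where $u$ is the longest common prefix of $\omega$ and $\omega'$. As $u$ is a prefix of $\omega^-$, we have $|G_u|\ge g(\omega^-)>r$. This proves (i).

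For (ii), the inequality $g_j(\omega)\le r$ says that $m_j(\omega)\le\psi_j(r)$. If $g_j(\omega^-)=g(\omega^-)>r$, then $m_j(\omega)\ge p\,m_j(\omega^-)>p\,\psi_j(r)$.

For (iii), suppose that $F$ consists of $n$ pieces. The left side lies between $n$ and $(C+1)n$ by (i), and the right side lies between $pn$ and $2n$ by (ii).
\end{proof}

\subsection{Hausdorff dimension of $E$}

\begin{prop}\label{p:haus}
$\hdim E=h$.
\end{prop}

\begin{proof}
An interval $U$ of length $r\in(0,1)$ meets at most one $r$-piece, so $\mu_0(U)\le\psi_0(r)\le|U|^h$ by Lemmas~\ref{l:count}(ii) and~\ref{l:gauge}(i). Thus $\sum_k|U_k|^h\ge1$ for every cover of $E$ by such intervals, and $\hdim E\ge h$.

For the upper bound, let the {\bf type} of a word $\omega$ be the least $j$ with $g_j(\omega)=g(\omega)$. Let $F_{j,n}$ be the set of points of $E$ whose prefixes of length at least $n$ all have type $j$. Let $F_\infty$ be the set of points whose prefixes change type infinitely often. These countably many sets cover $E$, so it suffices to show that each has Hausdorff dimension at most $h$.

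Fix $j$ and $n$. If $r$ is small enough, then $\omega$ has length greater than $n$ for every $r$-piece $E_\omega$. If such a piece meets $F_{j,n}$, then $\omega^-$ has type $j$, so $\mu_j(E_\omega)>p\,\psi_j(r)$ by Lemma~\ref{l:count}(ii). Hence at most $1/(p\,\psi_j(r))$ pieces meet $F_{j,n}$, and $N_r(F_{j,n})\lesssim1/\psi_j(r)$. By Lemma~\ref{l:gauge}(i),
\[
\hdim F_{j,n}\le\lbdim F_{j,n}\le h.
\]

Next, suppose that $\omega\in\Omega^n$ and $\omega i$ have different types, and let $j$ be the type of $\omega i$. Then
\[
g(\omega i)=g_j(\omega i)\le g_j(\omega)=\min\{g_0(\omega),g_1(\omega)\}\le\min\{m_0(\omega),m_1(\omega)\}\le p^{n/2}.
\]
The second inequality follows from \eqref{e:gj}, since $g_0(\varnothing)=g_1(\varnothing)=1$ and $\alpha<1$. The third holds because some letter occurs at least $n/2$ times in $\omega$. By \eqref{e:length} and the choice of $p$, we obtain $|I_{\omega i}|^h\le C^h4^{-n}$. For every $N$, the intervals $I_{\omega i}$ of this kind with $n\ge N$ cover $F_\infty$, and the $h$-th powers of their lengths sum to at most
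\[
C^h\sum_{n\ge N}2^{n+1}4^{-n}.
\]
This tends to $0$ as $N\to\infty$, so $\hdim F_\infty\le h$.
\end{proof}

\subsection{Lower and upper box dimensions of $E$}

\begin{prop}\label{p:box}
$\lbdim E=s$ and $\ubdim E=t$.
\end{prop}

\begin{proof}
Lemma~\ref{l:count}(iii) with $F=E$ gives $N_r(E)\asymp1/\min_j\psi_j(r)$. Now apply Lemma~\ref{l:gauge}(ii).
\end{proof}

\subsection{Assouad and lower dimensions of $E$}

\begin{prop}\label{p:assouad}
$\adim E=\alpha$ and $\ldim E=\lambda$.
\end{prop}

\begin{proof}
If $P$ is an $R$-piece and $0<r\le R<1$, then Lemma~\ref{l:count}(iii) gives
\[
N_r(P)\asymp\sum_j\frac{\mu_j(P)}{\psi_j(R)}\cdot\frac{\psi_j(R)}{\psi_j(r)}.
\]
By Lemma~\ref{l:count}(ii), the sum of the two coefficients $\mu_j(P)/\psi_j(R)$ lies in $[p,2]$. Hence
\begin{equation}\label{e:local}
\min_j\frac{\psi_j(R)}{\psi_j(r)}\lesssim N_r(P)\lesssim\max_j\frac{\psi_j(R)}{\psi_j(r)}.
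\end{equation}
For $x\in E$, Lemma~\ref{l:count}(i) shows that $E\cap B(x,R)$ lies in an $R$-piece and contains an $(R/C)$-piece. Also $\psi_j(R/C)\ge C^{-\alpha}\psi_j(R)$. So when $r\le R/C$, the estimate \eqref{e:local} holds with $E\cap B(x,R)$ in place of $P$. By Lemma~\ref{l:gauge}(iii),
\[
(R/r)^\lambda\lesssim N_r(E\cap B(x,R))\lesssim(R/r)^\alpha,
\]
and each bound is attained up to a constant factor by pairs with $R/r$ arbitrarily large. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:distinct}]
Proposition~\ref{p:ifs} provides the IFS, and Propositions~\ref{p:haus}, \ref{p:box} and~\ref{p:assouad} give the dimensions of its attractor. This proves Theorem~\ref{t:main}. Any choice of the five parameters then gives Theorem~\ref{t:distinct}.
\end{proof}

\end{document}
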